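\documentclass[12pt,oneside,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\pa}{\partial}
\newcommand{\D}{\mathcal D}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title[Twisted model knot solutions by monotone iteration]{Twisted model knot solutions by monotone iteration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Dimakis's theorem that the twisted Kapustin-Witten equations have a model knot solution of every charge at every angle $\theta\in(0,\pi/2)$. After a change of unknowns the reduced equations become order preserving, and the solution is the limit of an increasing sequence of explicit integrals. The proof also covers $\theta=0$ and $\theta=\pi/2$, which Dimakis left open.
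\end{abstract}

\maketitle

\section{Introduction}

Kapustin and Witten \cite{KW} found a one-parameter family of gauge theoretic equations in their work on the geometric Langlands program. The unknowns are a connection $\hat A$ on an $SU(2)$-bundle over an oriented Riemannian four-manifold and an adjoint-valued $1$-form $\hat\phi$. If $\mathcal F$ is the curvature of $\hat A+i\hat\phi$, the equations with angle $\theta$ are
\begin{equation}\label{KW}
e^{i\theta}\mathcal F=\star\,\overline{e^{i\theta}\mathcal F},\qquad d_{\hat A}\star\hat\phi=0 .
\end{equation}
Here the bar is the conjugation of $\mathfrak{sl}(2,\mathbb C)$ that fixes $\mathfrak{su}(2)$.

Witten \cite{W} proposed to recover the Jones polynomial by counting solutions of \eqref{KW} on a half-space whose boundary contains a knot. The singularity imposed along the knot is that of a model solution for a straight line, labelled by an integer charge $k\ge0$. For $\theta=\pi/4$ he wrote these models in closed form. Mikhaylov \cite{Mi} extended them to higher rank, and Mazzeo and Witten \cite{MW} analyzed the resulting boundary condition. Gaiotto and Witten \cite{GW} argued that other angles are better suited to the count, but for these they could find the models only numerically. Dimakis \cite[Theorem 1.1]{D} proved that they exist for all $\theta\in(0,\pi/2)$. His is the only earlier proof we know of, and it is the one quoted in later work such as \cite{B}. We give a short proof of his theorem, with the endpoints included.

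\begin{theorem}\label{main}
For every integer $k\ge0$ and every $\theta\in[0,\pi/2]$, the equations \eqref{KW} have a model knot solution of charge $k$.
\end{theorem}

Model knot solutions are specified in Definition \ref{model}. We write $\theta=\pi/4+3\beta/2$, so the theorem concerns $|\beta|\le\pi/6$. The construction works for all $|\beta|<\pi/2$.

The proof in \cite{D} is a continuity argument in $\beta$. Openness comes from inverting the linearized operator on weighted spaces, using its indicial roots and the theory of elliptic edge operators. Closedness comes from a chain of a priori estimates, uniform in $\beta$, for a pair of second order ordinary differential equations. We solve the same pair of equations directly for each fixed $\beta$, and need neither of these steps.

Our proof has two parts. In Section \ref{iteration} we pass to a first order system for two functions $\rho$ and $\xi$. A larger $\xi$ produces a larger $\rho$, and a larger $\rho$ produces a larger $\xi$. Solving the two equations in turn, starting from $\xi=0$, therefore gives an increasing sequence. It stays below an explicit bound, and its limit is a solution. In Section \ref{estimates} we read off the boundary behavior from that bound. Existence and asymptotics use only calculus and the monotone convergence theorem. Interior regularity for the Laplacian is used once, to check smoothness on the axis of symmetry.

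The reduction in Section \ref{setup} is known, and we verify it only to fix signs and to cover the endpoints. The Hermitian Yang-Mills form of the equations and the parametrization of the metric are due to Gaiotto and Witten \cite{GW}; see also He and Mazzeo \cite{HM}. We take the ansatz and the system \eqref{ode} from \cite{D}. Our unknowns were suggested by the first integral in \cite[Section 4.1]{D}, where a multiple of $\xi$ is also estimated, but no result of that paper is used. Monotone iteration is a classical method; see \cite{A}. What is new here is the order preserving form of the problem, together with the invariant set $0\le\xi\le1-\tanh\tau$.

This set is also the reason that the endpoints cause no difficulty. The estimates of \cite{D} start from $|\xi\sin\beta|\le1$. That bound allows exponential growth, which is then controlled under the assumption $|\sin\beta|<1/2$. Our $\xi$ is integrable from the outset.

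\section{The twisted Bogomolny equations}\label{setup}

Throughout, $k\ge0$ and $\beta\in(-\pi/2,\pi/2)$ are fixed, and
\[
n=k+1,\qquad \zeta=\sin\beta,\qquad c=\cos\beta>0 .
\]

\subsection{The dimensional reduction}

On $\mathbb R^3\times\mathbb R^+$ we use the oriented coordinates $(x_1,x_2,x_3,y)$, with $z=x_2+ix_3$ and $r=|z|$. Let $A$, $\phi=\phi_z\,dz+\phi_{\bar z}\,d\bar z$ and $\phi_1$ be an $\mathfrak{su}(2)$-valued connection, $1$-form and function on $\mathbb C\times\mathbb R^+$. Writing $D$ for the covariant derivatives of $A$, set
\[
\D_1=2(cD_{\bar z}-\zeta\phi_{\bar z}),\qquad
\D_2=2(\zeta D_z+c\,\phi_z),\qquad
\D_3=D_y-i\phi_1/c .
\]
Thus $\D_j=\delta_j+M_j$, where $(\delta_1,\delta_2,\delta_3)=(2c\,\pa_{\bar z},\,2\zeta\pa_z,\,\pa_y)$ and the $M_j$ are traceless matrices. Put $\D_j^\dagger=\bar\delta_j-M_j^*$. Any three traceless matrices $M_j$ arise in this way, from the fields
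\begin{equation}\label{fields}
\begin{aligned}
2A_z&=\zeta M_2-cM_1^*, &\qquad 2A_y&=M_3-M_3^*,\\
2\phi_z&=cM_2+\zeta M_1^*, & 2\phi_1&=ic\,(M_3+M_3^*).
\end{aligned}
\end{equation}
The twisted extended Bogomolny equations are
\begin{equation}\label{TEBE}
[\D_i,\D_j]=0\quad(i,j=1,2,3),\qquad \sum_{j}[\D_j,\D_j^\dagger]=0 .
\end{equation}

\begin{proposition}[Gaiotto-Witten]\label{reduction}
If \eqref{TEBE} holds, then $\hat A=A+\tan\beta\,\phi_1\,dx_1$ and $\hat\phi=\phi+\phi_1\,dx_1$ solve \eqref{KW} with $\theta=\pi/4+3\beta/2$.
\end{proposition}

\begin{proof}
Let $\psi=\phi_1/c$ and $\nabla^\pm=d_{A\pm i\phi}$. The $dx_1$ component of $\hat A+i\hat\phi$ is $ie^{-i\beta}\psi$, and $e^{-2i\theta}=-ie^{-3i\beta}$. So the first equation of \eqref{KW} is equivalent to $F_{A+i\phi}=e^{-2i\beta}\star_3\nabla^-\psi$ on $\mathbb C\times\mathbb R^+$. Since
\[
2\nabla^\pm_{\bar z}=e^{\mp i\beta}(\D_1\pm i\D_2^\dagger),\qquad
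2\nabla^\pm_{z}=e^{\mp i\beta}(\D_1^\dagger\pm i\D_2),
\]
the phases cancel, and the $\bar zz$, $y\bar z$ and $yz$ components of this equation are
\begin{gather*}
[\D_1+i\D_2^\dagger,\D_1^\dagger+i\D_2]+[\D_3,\D_3^\dagger]=0,\\
[\D_3,\D_1]+i[\D_3^\dagger,\D_2^\dagger]=0,\qquad
[\D_3^\dagger,\D_1^\dagger]+i[\D_3,\D_2]=0 .
\end{gather*}
The second equation of \eqref{KW} is $[\D_1,\D_2]+[\D_1^\dagger,\D_2^\dagger]=0$. All four follow from \eqref{TEBE} and the conjugate relations $[\D_i^\dagger,\D_j^\dagger]=0$.
\end{proof}

\subsection{The moment map equation}

For a positive function $Y=e^L$ and a complex function $\Sigma$, let
\[
g=\begin{pmatrix}Y^{-1/2}&-Y^{-1/2}\Sigma\\0&Y^{1/2}\end{pmatrix},\qquad
N=\begin{pmatrix}0&1\\0&0\end{pmatrix}.
\]
The holomorphic data of charge $k$ are the commuting operators $\delta_1$, $\delta_2-2z^kN$, $\delta_3$, and the hermitian metric is $g^*g$. (The sign in front of $N$ can be changed by a constant gauge transformation.) We pass to unitary gauge by letting $\D_1,\D_2,\D_3$ be the conjugates $g\circ(\,\cdot\,)\circ g^{-1}$ of these operators. They still commute, and
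\begin{equation}\label{M}
M_j=\begin{pmatrix}\frac12\delta_jL&Y^{-1}S_j\\0&-\frac12\delta_jL\end{pmatrix},\qquad
(S_1,S_2,S_3)=(\delta_1\Sigma,\ \delta_2\Sigma-2z^k,\ \delta_3\Sigma).
\end{equation}
The matrix $-[\D_j,\D_j^\dagger]=\delta_jM_j^*+\bar\delta_jM_j+[M_j,M_j^*]$ is hermitian and traceless. The entries of its first row are $\bar\delta_j\delta_jL+Y^{-2}|S_j|^2$ and $Y^{-1}(\bar\delta_jS_j-2S_j\bar\delta_jL)$. Since $\sum_j\bar\delta_j\delta_j$ is the Euclidean Laplacian $\Delta$, the system \eqref{TEBE} reduces to
\begin{equation}\label{pde}
\Delta L=-e^{-2L}\sum_j|S_j|^2,\qquad \Delta\Sigma=2\sum_jS_j\,\bar\delta_jL .
\end{equation}

\subsection{The ansatz}

Define $\tau\in(0,\infty)$ by $\sinh\tau=y/r$, so that the boundary is $\tau=0$ and the axis $z=0$ is $\tau=\infty$. The rotation and scale invariant ansatz is
\begin{equation}\label{ansatz}
Y=r^ne^{u(\tau)},\qquad \Sigma=\zeta z^nv(\tau),
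\end{equation}
with $u$ and $v$ real. Write $T=\tanh\tau$ and $V=1-n\zeta^2v$. From $r\pa_r\tau=-T$, $r\pa_y\tau=\sech\tau$ and $\Delta\tau=0$ we get
\begin{gather*}
\Delta L=r^{-2}u'',\qquad \Delta\Sigma=\zeta z^nr^{-2}(v''-2nTv'),\\
(S_1,S_2,S_3)=\Bigl(-\frac{c\zeta z^nTv'}{\bar z},\ -z^k(2V+\zeta^2Tv'),\ \frac{\zeta z^nv'\sech\tau}{r}\Bigr),\\
(\bar\delta_1L,\bar\delta_2L,\bar\delta_3L)=\Bigl(\frac{c(n-Tu')}{z},\ \frac{\zeta(n-Tu')}{\bar z},\ \frac{u'\sech\tau}{r}\Bigr).
\end{gather*}
Hence \eqref{pde} holds off the axis whenever
\begin{equation}\label{ode}
\begin{split}
u''&=-e^{-2u}\bigl(4V^2+\zeta^2v'^2+4\zeta^2TVv'\bigr),\\
v''&=u'(2v'+4TV)-4nV .
\end{split}
\end{equation}

\begin{definition}\label{model}
A \emph{model knot solution of charge $k$} is a solution of \eqref{KW} obtained as above from a solution $(u,v)$ of \eqref{ode} on $(0,\infty)$ with the following properties.
\begin{enumerate}
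\item[(i)] As $\tau\to0$,
\[
\begin{aligned}
u&=\log(2\tau)+O(\tau^2), &\qquad u'&=\tau^{-1}+O(\tau),\\
v&=2k\tau^2+O(\tau^3), & v'&=4k\tau+O(\tau^2).
\end{aligned}
\]
\item[(ii)] As $\tau\to\infty$, both $u-n\tau$ and $v$ have finite limits. Moreover $\log Y$ and $\Sigma$ extend smoothly across the axis $\{z=0,\ y>0\}$.
\end{enumerate}
\end{definition}

These properties imply the asymptotic conditions required in \cite{D}, which are $u\sim\log\tau$ and $v\sim2k\tau^2$ at zero, and $u\sim n\tau$ and $|v|\le Ce^{n(1-\epsilon)\tau}$ at infinity. By \eqref{fields} and \eqref{M}, property (ii) makes the fields smooth on the whole open half-space. Property (i) gives, up to errors $O(1/r)$ as $y/r\to0$,
\[
2A_z\approx-\frac{\sin\beta}{y}\frac{z^k}{r^k}N,\qquad
2\phi_z\approx-\frac{\cos\beta}{y}\frac{z^k}{r^k}N,\qquad
\phi_1\approx\frac{i\cos\beta}{2y}\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad A_y\approx0 .
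\]
This is the tilted Nahm pole of \cite{GW,HM}, with a phase that winds $k$ times around the knot.

\section{Monotone iteration}\label{iteration}

\subsection{A first order system}

Our unknowns are the functions $\rho$ and $\xi$ for which $u'=n\coth\rho$ and $v'=2\xi V$. With the abbreviation $W=1-\zeta^2\xi^2$, the system to be solved is
\begin{align}
\rho'&=n+\frac{2n\zeta^2\xi(\xi+T)}{W},\label{rho}\\
\xi'&=2n(\xi+T)\coth\rho-2nW.\label{xi}
\end{align}

\begin{lemma}\label{recover}
Let $(\rho,\xi)$ solve \eqref{rho} and \eqref{xi} on $(0,\infty)$, with $\rho>0$ and $0\le\xi\le1$. Define
\begin{equation}\label{uv}
V=\exp\Bigl(-2n\zeta^2\int_0^\tau\xi\Bigr),\qquad
v=2\int_0^\tau\xi V,\qquad
e^u=\frac2n\,V\sqrt W\,\sinh\rho .
\end{equation}
Then $V=1-n\zeta^2v$, $u'=n\coth\rho$, and $(u,v)$ solves \eqref{ode}.
\end{lemma}

\begin{proof}
The first claim holds because $V(0)=1$ and $V'=-2n\zeta^2\xi V=-n\zeta^2v'$. Using \eqref{xi} and then \eqref{rho},
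\[
\bigl(\log (V\sqrt W)\bigr)'=-\frac{\zeta^2\xi}{W}\,(2nW+\xi')=-\frac{2n\zeta^2\xi(\xi+T)}{W}\coth\rho=(n-\rho')\coth\rho ,
\]
so $u'=n\coth\rho$. Differentiating this identity and $v'=2\xi V$ gives
\begin{align*}
u''&=-\frac{n\rho'}{\sinh^2\rho}=-4V^2e^{-2u}\,\frac{W\rho'}{n}=-4V^2e^{-2u}\bigl(1+\zeta^2\xi^2+2\zeta^2T\xi\bigr),\\
v''&=2V\bigl(\xi'-2n\zeta^2\xi^2\bigr)=4V(\xi+T)u'-4nV .
\end{align*}
Since $2\xi V=v'$, these are the equations \eqref{ode}.
\end{proof}

\subsection{Constructing the solution}

\begin{proposition}\label{existence}
The system \eqref{rho}, \eqref{xi} has a smooth solution on $(0,\infty)$ with
\[
\rho(0^+)=0,\qquad \rho\ge n\tau,\qquad 0\le\xi\le1-T .
\]
\end{proposition}

\begin{proof}
Let $\mathcal K$ be the set of measurable functions $\xi$ on $(0,\infty)$ with $0\le\xi\le1-T$. For $\xi\in\mathcal K$ we have $W\ge c^2$, so the right side of \eqref{rho} is bounded and at least $n$. Let $\rho_\xi\ge n\tau$ be its integral from $0$ to $\tau$, and put
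\[
P_\xi=2n(\coth\rho_\xi+2),\qquad Q_\xi=2n(1+2T+2\xi-\zeta^2\xi^2)-T' .
\]
Adding and subtracting $4n(\xi+T)$, we can write \eqref{xi} with $\rho=\rho_\xi$ as
\begin{equation}\label{shifted}
(\xi+T)'=P_\xi\,(\xi+T)-Q_\xi .
\end{equation}
We therefore look for a fixed point of the map
\begin{equation}\label{map}
\Gamma(\xi)(\tau)=-T(\tau)+\int_\tau^\infty Q_\xi(t)\exp\Bigl(-\int_\tau^tP_\xi\Bigr)\,dt .
\end{equation}

\emph{The map $\Gamma$ sends $\mathcal K$ to itself.} We have
\[
P_\xi T-T'\le Q_\xi\le 6n\le P_\xi .
\]
The first inequality holds because $T\coth\rho_\xi\le1$ and $2\xi\ge\zeta^2\xi^2$, and the second because $\xi+T\le1$. Multiply by $E(t)=\exp(-\int_\tau^tP_\xi)$ and integrate over $(\tau,\infty)$. The outer integrands are $-(TE)'$ and $-E'$, and $E(\infty)=0$. So the integral in \eqref{map} lies between $T(\tau)$ and $1$, which says that $0\le\Gamma(\xi)\le1-T$. Also $\Gamma(\xi)$ is continuous, since $P_\xi$ and $Q_\xi$ are locally bounded on $(0,\infty)$.

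\emph{The map $\Gamma$ preserves order.} Suppose that $\xi\le\tilde\xi$ in $\mathcal K$. The right side of \eqref{rho} is nondecreasing in $\xi\in[0,1]$, so $\rho_\xi\le\rho_{\tilde\xi}$ and $P_\xi\ge P_{\tilde\xi}$. The function $2\xi-\zeta^2\xi^2$ is increasing on $[0,1]$ and $T'\le1$, so $0<Q_\xi\le Q_{\tilde\xi}$. Hence $\Gamma(\xi)\le\Gamma(\tilde\xi)$.

Now let $\xi_0=0$ and $\xi_{j+1}=\Gamma(\xi_j)$. Since $\xi_1\ge0=\xi_0$, the sequence increases pointwise to some $\xi\in\mathcal K$. By monotone convergence we obtain in turn $\rho_{\xi_j}\uparrow\rho_\xi$, then $\int_\tau^tP_{\xi_j}\downarrow\int_\tau^tP_\xi$ for $0<\tau<t$, and then $\Gamma(\xi_j)\uparrow\Gamma(\xi)$. Thus $\xi=\Gamma(\xi)$. In particular $\xi$ is continuous, so $\rho=\rho_\xi$ satisfies \eqref{rho}, and we may differentiate \eqref{map} to obtain \eqref{shifted}. Smoothness follows from the equations.
\end{proof}

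\section{Asymptotic estimates}\label{estimates}

Let $(\rho,\xi)$ be given by Proposition \ref{existence} and $(u,v)$ by Lemma \ref{recover}. Constants may depend on $k$ and $\beta$. Since $0\le\xi\le1-T$ and $\int_0^\infty(1-T)=\log2$, we have
\begin{equation}\label{bounds}
4^{-n\zeta^2}\le V\le1,\qquad c^2\le W\le1,\qquad n\le\rho'\le C .
\end{equation}

\subsection{Behavior near zero}

\begin{lemma}\label{zero}
The pair $(u,v)$ has property \textup{(i)} of Definition \ref{model}.
\end{lemma}

\begin{proof}
As $u'=n\coth\rho$, equation \eqref{xi} says that $\bigl(e^{-2u}(\xi+T)\bigr)'=-(2nW-T')e^{-2u}$. Hence, for a constant $C_1$,
\begin{equation}\label{integral}
\xi+T=e^{2u}\Bigl(C_1+\int_\tau^1(2nW-T')\,e^{-2u}\,dt\Bigr).
\end{equation}
By \eqref{uv} and \eqref{bounds}, $e^u/\tau$ lies between two positive constants on $(0,1]$. So \eqref{integral} gives $\xi=O(\tau)$. It follows that $V$, $W$ and $\rho'/n$ are all $1+O(\tau^2)$, and therefore
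\[
\rho=n\tau+O(\tau^3),\qquad e^u=2\tau\bigl(1+O(\tau^2)\bigr),\qquad u'=n\coth\rho=\tau^{-1}+O(\tau).
\]
The integrand in \eqref{integral} is now $(2n-1)/(4t^2)+O(1)$. Thus $\xi+T=(2n-1)\tau+O(\tau^2)$, that is, $\xi=2k\tau+O(\tau^2)$. The expansions of $v'=2\xi V$ and of $v$ follow.
\end{proof}

\subsection{Behavior near the axis}

We use the standard interior regularity of weak solutions of $\Delta f=h$ \cite{GT}. For $0<\alpha<1$, if $h$ is locally bounded then $f\in C^{1,\alpha}_{\rm loc}$, and if $h\in C^{m,\alpha}_{\rm loc}$ then $f\in C^{m+2,\alpha}_{\rm loc}$.

\begin{lemma}\label{axis}
The pair $(u,v)$ has property \textup{(ii)} of Definition \ref{model}, and \eqref{pde} holds on all of $\mathbb C\times\mathbb R^+$.
\end{lemma}

\begin{proof}
Since $\rho\ge n\tau$ and $0\le\xi\le2e^{-2\tau}$, both $u'-n=n(\coth\rho-1)$ and $v'=2\xi V$ are $O(e^{-2\tau})$ as $\tau\to\infty$. So $u-n\tau$ and $v$ have finite limits. With $R=\sqrt{r^2+y^2}$ we have $re^\tau=y+R$ and $|\nabla\tau|=1/r$, whence
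\[
L=n\log(y+R)+(u-n\tau),\qquad e^{-2\tau}|\nabla\tau|=\frac{r}{(y+R)^2}.
\]
Therefore $L$ and $\Sigma=\zeta z^nv$ extend across the axis as locally Lipschitz functions.

They solve \eqref{pde} weakly across the axis. Indeed, multiply a test function by a cutoff that vanishes for $r\le\epsilon$ and equals $1$ for $r\ge2\epsilon$. The gradient of the cutoff is $O(1/\epsilon)$ on a set of volume $O(\epsilon^2)$, so the error tends to zero with $\epsilon$. The right sides of \eqref{pde} are smooth functions of $z$, $L$, $\nabla L$ and $\nabla\Sigma$, and so are locally bounded. Hence $L,\Sigma\in C^{1,\alpha}_{\rm loc}$, and by induction they are smooth.
\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $\beta=\frac23(\theta-\frac\pi4)$. Proposition \ref{existence} and Lemma \ref{recover} give a solution $(u,v)$ of \eqref{ode}. By Lemmas \ref{zero} and \ref{axis} it has properties (i) and (ii), and the fields defined by \eqref{fields}, \eqref{M} and \eqref{ansatz} solve \eqref{TEBE} on $\mathbb C\times\mathbb R^+$. Proposition \ref{reduction} turns them into a solution of \eqref{KW}.
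\end{proof}

We end with two further features of the solutions that are mentioned in \cite{D}. Neither is needed for the theorem.

\begin{remark}
For $\beta=0$ we have $\rho=n\tau$ and $V=W=1$. The construction then returns Witten's solution, which has $\Sigma=0$ and $e^{u_0}=\frac2n\sinh n\tau$. For general $\beta$ we have $u'=n\coth\rho\le u_0'$, and $u-u_0\to0$ as $\tau\to0$. Together with \eqref{uv} and \eqref{bounds}, this gives
\[
4^{-n\sin^2\beta}\cos\beta\le e^{u-u_0}\le1,\qquad 0\le v\le\log4 .
\]
So the metric converges to Witten's as $\beta\to0$.
\end{remark}

\begin{remark}
The functions $u-\log\tau$ and $v$ are real analytic at $\tau=0$. To see this, write $\rho=n\tau+\tau^3a$ and $\xi=2k\tau+\tau^2b$, where $a$ and $b$ are bounded near $0$ by the proof of Lemma \ref{zero}. Equations \eqref{rho} and \eqref{xi} become $(\tau^3a)'=\tau^2F(\tau,b)$ and $b'=G(\tau,a,b)$. Here $F$ and $G$ are analytic near $\{\tau=0\}$, and $F(0,b)$ does not depend on $b$. Thus $b$ has a limit $b_0$ at $0$, and
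\[
a(\tau)=\int_0^1s^2F\bigl(s\tau,b(s\tau)\bigr)\,ds,\qquad
b(\tau)=b_0+\tau\int_0^1G\bigl(s\tau,a(s\tau),b(s\tau)\bigr)\,ds .
\]
On a fixed large ball in the supremum norm, and for small $\epsilon$, the right sides define a contraction both of continuous functions on $(0,\epsilon)$ and of holomorphic functions on $|\tau|<\epsilon$. The two fixed points agree on $(0,\epsilon)$. So $a$ and $b$ are analytic at $0$, and the claim follows from \eqref{uv}.
\end{remark}

\end{document}
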